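\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\al}{\alpha}
\newcommand{\A}{{\boldsymbol{A}}}
\newcommand{\B}{{\boldsymbol{B}}}
\newcommand{\Lat}{{\boldsymbol{L}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Fm}{\mathit{Fm}}
\newcommand{\Fma}{\boldsymbol{\mathit{Fm}}}
\newcommand{\Fg}{\operatorname{Fg}}
\newcommand{\Np}{\mathbb{N}^+}
\newcommand{\bd}{{\boxdot}}
\newcommand{\bx}[1]{\Box^{\leq #1}}
\newcommand{\di}[1]{\Diamond^{\leq #1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title[Weak Excluded Middle Laws without Inconsistency Lemmas]
{Weak Excluded Middle Laws\\without Inconsistency Lemmas}
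\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak excluded middle law, inconsistency lemma, top width,
protoalgebraic logic, modal logic, substructural logic}

\begin{abstract}
By a theorem of L\'avi\v{c}ka, Moraschini and Raftery, a protoalgebraic
deductive system with an inconsistency lemma (IL) has a weak excluded middle
law (WEML) iff each of its subdirectly irreducible reduced models has a
greatest proper filter. Using a local form of the WEML, we remove the IL from
this theorem, and from its extension to every finite top width.
Protoalgebraicity cannot simply be deleted, but a stable form of the law
yields a bridge theorem for all finitary deductive systems. Without an IL,
the result need not extend to finitely subdirectly irreducible algebras. We
prove that it does so for all normal modal logics and all bounded commutative
substructural logics, where the local WEML reduces to a single axiom. In
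particular, the subdirectly irreducible members of a variety of modal algebras
all have greatest proper congruences iff the variety validates
$\di{n+1}\bx{n}v\to\bx{n+1}\di{n}v$ for some $n$. Here $n+1$ cannot be
lowered to $n$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a super-intuitionistic logic proves $\neg p\vee\neg\neg p$ can be
read off from congruence lattices: it does so just when all of its subdirectly
irreducible Heyting algebras have greatest proper congruences
(cf.\ \cite{Gab81}). L\'avi\v{c}ka, Moraschini and Raftery \cite{LMR22} turned
this fact into a bridge theorem of abstract algebraic logic. They considered
protoalgebraic deductive systems with an \emph{inconsistency lemma} (IL) in the
sense of \cite{Raf13}. Roughly, this means that a definable negation $\neg\al$
is the weakest assumption contradicting $\al$. For such systems, they showed
that the algebraic condition corresponds to a \emph{weak excluded middle law}
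(WEML), modelled on
\begin{equation}\label{eq:weml}
\frac{\Gamma,\neg\al\vdash\varphi\qquad\Gamma,\neg\neg\al\vdash\varphi}
{\Gamma\vdash\varphi}.
\end{equation}
Fornasiere and Moraschini \cite{FM} later allowed $k$ maximal filters in place
of one, as an application of their Sahlqvist theory. Their theorem also assumes
protoalgebraicity and an IL.

The algebraic condition makes sense without either hypothesis, and it holds in
familiar cases that these theorems do not reach. For instance, every
subdirectly irreducible MV-algebra has a greatest proper congruence, although
infinite-valued {\L}ukasiewicz logic has no IL. This paper determines what
becomes of the bridge theorem when its hypotheses are withdrawn.

Call a finite set $\Theta$ of formulas a \emph{negation} of a finite set
$\Sigma$ if $\Theta\cup\Sigma$ is inconsistent. Without an IL, there may be no
weakest negation, so we use all of them. For each negation $\Theta$ of
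$\Sigma$, we replace (\ref{eq:weml}) by
\begin{equation}\label{eq:lweml}
\frac{\Gamma\cup\Delta\vdash\varphi\ \text{ whenever $\Delta$ is a negation of
$\Sigma$ or of $\Theta$}}{\Gamma\vdash\varphi}.
\end{equation}
This is the \emph{local WEML} for systems having a finite inconsistent set; the
general definition needs no such set. The idea of admitting infinitely many
cases comes from L\'avi\v{c}ka and P\v{r}enosil \cite{LP}, who matched full
excluded middle laws of this kind with semisimplicity, assuming a weak form of
the IL. (Local ILs are studied further in \cite{Hor24}.)

Our first main result (Theorem~\ref{thm:bridge}) assumes no form of the IL. It
shows that a protoalgebraic system has the local WEML iff its subdirectly
irreducible reduced models have greatest proper filters, and likewise for $k$
maximal filters. If the law is required to hold modulo arbitrary equations,
then it characterizes the same property of completely meet-irreducible filters
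in \emph{every} deductive system. Two counterexamples explain the form of this
result. The theorem of \cite{LMR22} is false for the $\wedge,\neg$ fragment of
intuitionistic logic, which has an IL but is not protoalgebraic
(Example~\ref{ex:fragment}). And without an IL, its clause about
\emph{finitely} subdirectly irreducible algebras can fail, in which case
finitely many premises do not suffice in (\ref{eq:lweml})
(Example~\ref{ex:shift}).

Our second main result (Theorem~\ref{thm:uniform}), whose proof is the more
substantial, shows that the latter failure never occurs in modal logic, or in
bounded commutative substructural logic with finitely many normal modalities.
There, the theorem of \cite{LMR22} survives in full without an IL: the finitely
subdirectly irreducible algebras are covered, two premises suffice, and the law
amounts to a single axiom. For normal modal logics, the axiom is
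\[
\di{n+1}\bx{n}v\to\bx{n+1}\di{n}v\quad\text{for some $n$}
\]
(Theorem~\ref{thm:modal}). The theorem of Kowalski and Kracht \cite{KK06} on
semisimple varieties of modal algebras is a short consequence. We also show
that the exponent $n+1$ is optimal, and that the corresponding reduction fails
when two maximal filters are allowed.

\section{Preliminaries}

We write $\omega=\{0,1,2,\dots\}$ and $\Np=\omega\setminus\{0\}$. A
\emph{deductive system} $\vdash$ is a finitary substitution-invariant
consequence relation on a formula algebra $\Fma$; see \cite{Cze01,Fon16} for
background. We take the number $\kappa$ of variables to be infinite and no
smaller than the number of connectives. This can always be arranged by adding
variables, which does not alter the $\vdash$-filters of any algebra. A set of
formulas is \emph{inconsistent} if it entails every formula.

The $\vdash$-filters of an algebra $\A$ form an algebraic lattice, and
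$\Fg^\A Y$ is the one generated by $Y$. Those of $\Fma$ are the
\emph{theories}. The largest congruence of $\A$ for which $F\subseteq A$ is a
union of classes is denoted by $\Omega^\A F$. When $F$ is a $\vdash$-filter, the
model $\langle\A,F\rangle$ is \emph{reduced} if $\Omega^\A F$ is the identity
relation. A reduced model is \emph{subdirectly irreducible} if $F$ is
completely meet-irreducible among the $\vdash$-filters of $\A$.

The system $\vdash$ is \emph{protoalgebraic} if some set $\Lambda(v_1,v_2)$ of
formulas satisfies ${\vdash\Lambda(v_1,v_1)}$ and
$\{v_1\}\cup\Lambda(v_1,v_2)\vdash v_2$. We use this only through the
Correspondence Theorem.

\begin{thm}\label{thm:corr}
\textup{(\cite{BP86}; see \cite[Ch.~6]{Fon16})}
Let $\vdash$ be protoalgebraic, let $h\colon\A\to\B$ be a surjective
homomorphism, and let $G$ be a $\vdash$-filter of $\B$. Then
$H\mapsto h^{-1}[H]$ is an isomorphism between the intervals $[G,B]$ and
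$[h^{-1}[G],A]$ of the two $\vdash$-filter lattices.
\end{thm}

A quasivariety $\K$ \emph{algebraizes} $\vdash$ if, on every algebra $\A$, the
map $\Omega^\A$ is a lattice isomorphism from the $\vdash$-filters onto the
\emph{$\K$-congruences}, i.e., the congruences $\theta$ with
$\A/\theta\in\K$ \cite{BP89}. In that case $\vdash$ is protoalgebraic.

An \emph{IL} for $\vdash$ consists of finite sets $\Psi_n(v_1,\dots,v_n)$,
$n\in\Np$, such that a set $\Gamma$ entails $\Psi_n(\al_1,\dots,\al_n)$ exactly
when $\Gamma\cup\{\al_1,\dots,\al_n\}$ is inconsistent \cite{Raf13}. Write
$\Psi(\Sigma)$ for $\Psi_n(\al_1,\dots,\al_n)$ when
$\Sigma=\{\al_1,\dots,\al_n\}$. A system with an IL has a \emph{WEML} if
$\Gamma\vdash\varphi$ always follows from $\Gamma\cup\Psi(\Sigma)\vdash\varphi$
and $\Gamma\cup\Psi(\Psi(\Sigma))\vdash\varphi$. The theorem to be improved is
the following.

\begin{thm}\label{thm:lmr}
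\textup{(\cite[Thm.~6.3]{LMR22})}
For a protoalgebraic deductive system $\vdash$ with an IL, these conditions are
equivalent.
\begin{enumerate}
\item $\vdash$ has a WEML.
\item Each proper meet-irreducible $\vdash$-filter of an algebra has a greatest
proper extension.
\item In each subdirectly irreducible reduced model $\langle\A,F\rangle$, the
filter $F$ has a greatest proper extension.
\end{enumerate}
\end{thm}

\section{Top Width in Algebraic Lattices}

In this section, $\Lat$ is an algebraic lattice with bounds $0,1$ and binary
join $+$, its set of compact elements is $S$, and $k\in\Np$. We do not assume
that $1\in S$. Recall that $1$ is not completely meet-irreducible, and that
every element is a meet of completely meet-irreducible ones.

\begin{defn}
An element $a<1$ has \emph{top width at most $k$} if there are
$m_1,\dots,m_k\in[a,1)$, not necessarily distinct, such that every element of
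$[a,1)$ lies below some $m_j$. For $k=1$ we say that $a$ has \emph{top width}
$1$; this means that $[a,1)$ has a greatest element.
\end{defn}

\begin{lem}\label{lem:width}
An element $a<1$ has top width at most $k$ iff
\begin{enumerate}
\item $a+c=1$ for some $c\in S$, and
\item whenever $c_0,\dots,c_k\in S$ and $a+c_i+c_j=1$ for all $i<j$, then
$a+c_i=1$ for some $i$.
\end{enumerate}
If\/ $1\in S$, it suffices to check \textup{(ii)} in the cases where
$c_i+c_j=1$ for all $i<j$.
\end{lem}

\begin{proof}
Given $m_1,\dots,m_k$ as in the definition, choose compact $d_j\nleq m_j$. Then
$a+d_1+\dots+d_k$ lies below no $m_j$, so it is $1$. In (ii), if every $a+c_i$
were less than $1$, then two of these elements would lie below the same $m_j$,
which is impossible.

Conversely, let $c$ be as in (i), taking $c=1$ if $1\in S$. Then $1$ is compact
in $[a,1]$, so each element of $[a,1)$ lies below a co-atom. Suppose that
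$m_0,\dots,m_k$ are distinct co-atoms above $a$. As $c\leq m_i+m_j$ for $i<j$,
there are compact $c_i\leq m_i$ with $c\leq c_i+c_j$ for all $i<j$. These
violate (ii).
\end{proof}

Call $X\subseteq L$ \emph{exhaustive over} $g\in L$ if
$a=\bigwedge_{x\in X}(a+x)$ for every $a\geq g$. We omit `over $g$' when $g=0$.

\begin{lem}\label{lem:exh}
A set $X$ is exhaustive over $g$ iff every completely meet-irreducible
$p\geq g$ lies above a member of $X$. If $X$ is finite and exhaustive, then
every meet-irreducible $p<1$ lies above a member of $X$.
\end{lem}

\begin{proof}
In either case, $p=\bigwedge_{x\in X}(p+x)$ forces $p=p+x$ for some $x\in X$.
For the converse in the first claim, each $a\geq g$ is a meet of completely
meet-irreducible elements, and each of these lies above some $a+x$.
\end{proof}

\begin{thm}\label{thm:lattice}
The following conditions are equivalent.
\begin{enumerate}
\item Every completely meet-irreducible element has top width at most $k$.
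\item Let $g\in L$ and $c_i,b_i\in S$ $(i\in I)$. Suppose that, whenever
$I=I_1\cup\dots\cup I_k$, we have $g+\bigvee_{i\in I_j}c_i=1$ for some $j$.
Then
\[
X=\{d\in S: b_i\leq d+c_i\text{ for some }i\in I\}
\]
is exhaustive over $g$.
\end{enumerate}
If\/ $1\in S$, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{2}
\item Whenever $c_0,\dots,c_k\in S$ and $c_i+c_j=1$ for all $i<j$, the set
$\{d\in S: d+c_i=1\text{ for some }i\}$ is exhaustive.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\,\Rightarrow\,$(ii): Let $p\geq g$ be completely meet-irreducible, with
$m_1,\dots,m_k$ witnessing (i). By the supposition in (ii), the sets
$I_j=\{i:c_i\leq m_j\}$ do not cover $I$. For an index $i$ outside all of them,
$p+c_i=1$. As $b_i$ is compact, $b_i\leq d+c_i$ for some compact $d\leq p$. Now
apply Lemma~\ref{lem:exh}.

(ii)$\,\Rightarrow\,$(i): Let $p$ be completely meet-irreducible. Let $c_i$
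$(i\in I)$ list all $c\in S$ with $p+c<1$, and choose compact
$b_i\nleq p+c_i$. No member of $X$ lies below $p$, so $X$ is not exhaustive
over $p$. By (ii), we can write $I=I_1\cup\dots\cup I_k$ so that each
$m_j=p+\bigvee_{i\in I_j}c_i$ is less than $1$. Suppose $a\in[p,1)$ lies below
no $m_j$, and choose compact $d_j\leq a$ with $d_j\nleq m_j$. Then
$d_1+\dots+d_k$ is one of the $c_i$, but it lies below no $m_j$, a
contradiction.

Finally, if $1\in S$, then $p+c_i=1$ iff $d+c_i=1$ for some compact $d\leq p$.
So (i) and (iii) are equivalent, by Lemmas~\ref{lem:width} and \ref{lem:exh}.
\end{proof}

For $k=1$, condition (iii) is a relative of normality in distributive lattices;
cf.\ Cornish \cite{Cor72}.

\section{Local Weak Excluded Middle Laws}

The next definition applies to any finitary consequence relation $\vdash$ on
$\Fm$, whether or not it is substitution-invariant.

\begin{defn}\label{def:lweml}
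We say that $\vdash$ has the \emph{local WEML of degree $k$} if the following
holds for all $\Gamma\cup\{\varphi\}\subseteq\Fm$ and all finite
$\Sigma_i,\Pi_i\subseteq\Fm$ $(i\in I)$. Suppose that
\begin{enumerate}
\item whenever $I=I_1\cup\dots\cup I_k$, one of the sets
$\Gamma\cup\bigcup_{i\in I_j}\Sigma_i$ is inconsistent, and
\item $\Gamma\cup\Delta\vdash\varphi$ for every finite $\Delta$ such that
$\Delta\cup\Sigma_i\vdash\Pi_i$ for some $i$.
\end{enumerate}
Then $\Gamma\vdash\varphi$. When no degree is mentioned, it is $1$.
\end{defn}

In degree $1$, this is a De Morgan law stated without connectives: if the
$\Sigma_i$ are jointly inconsistent over $\Gamma$, then one may argue by the
cases `$\Sigma_i$ implies $\Pi_i$'. Supposition (i) persists when $\Gamma$ is
enlarged, so the law says exactly that the lattice of theories satisfies
Theorem~\ref{thm:lattice}(ii). Hence, if there is a finite inconsistent set,
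it is equivalent to the following: for pairwise inconsistent finite sets
$\Sigma_0,\dots,\Sigma_k$, we have $\Gamma\vdash\varphi$ provided that
$\Gamma\cup\Delta\vdash\varphi$ for every negation $\Delta$ of each $\Sigma_i$.
For $k=1$, that is (\ref{eq:lweml}).

Given a deductive system $\vdash$ and a congruence $\theta$ of $\Fma$, let
$\vdash_\theta$ be the least consequence relation containing $\vdash$ such that
$\al\vdash_\theta\beta$ for all $\langle\al,\beta\rangle\in\theta$. It is
finitary, and its theories are the $\vdash$-theories that are unions of
$\theta$-classes. We say that $\vdash$ has the \emph{stable} local WEML of
degree $k$ if every $\vdash_\theta$ has the local WEML of degree $k$.

\begin{lem}\label{lem:ls}
Let $\vdash$ be a deductive system. If some algebra has a completely
meet-irreducible $\vdash$-filter that does not have top width at most $k$, then
so does some algebra of cardinality at most $\kappa$.
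\end{lem}

\begin{proof}
Let $F$ be such a filter of $\A$. Choose $q\in A\setminus F$ belonging to every
strictly larger filter. One of the two conditions in Lemma~\ref{lem:width}
fails for $F$. If the second fails, let $Y_0,\dots,Y_k$ be finite sets
generating a counterexample; otherwise let these sets be empty.

By finitarity, each element of a generated filter has a finite derivation from
the generators. Only finitely many elements of $A$ occur in the derivation,
counting the values of the variables in the rules used, and it can be repeated
in any subalgebra containing these. We can therefore build subalgebras
$\B_0\subseteq\B_1\subseteq\cdots$ of $\A$, of cardinality at most $\kappa$,
with $\{q\}\cup Y_0\cup\dots\cup Y_k\subseteq B_0$, as follows. For each finite
$Y\subseteq B_n$, we put into $B_{n+1}$ the elements occurring in one
derivation from $F\cup Y$ of each member of $B_n\cap\Fg^\A(F\cup Y)$. We also
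put in an element of $A\setminus\Fg^\A(F\cup Y)$, if there is one.

Let $\B$ be the union and $G=F\cap B$. For finite $Y\subseteq B$,
\[
\Fg^\B(G\cup Y)=B\cap\Fg^\A(F\cup Y),
\]
and this set is $B$ iff $\Fg^\A(F\cup Y)=A$. So $q\notin G$, but $q$ lies in
every filter of $\B$ properly containing $G$, whence $G$ is completely
meet-irreducible. Also, a condition of Lemma~\ref{lem:width} that fails for $F$
fails for $G$.
\end{proof}

\begin{thm}\label{thm:bridge}
For any deductive system $\vdash$ and any $k\in\Np$, the following conditions
are equivalent.
\begin{enumerate}
\item $\vdash$ has the stable local WEML of degree $k$.
\item In every algebra, each completely meet-irreducible $\vdash$-filter has
top width at most $k$.
\end{enumerate}
If\/ $\vdash$ is protoalgebraic, they are also equivalent to each of the
following.
\begin{enumerate}\setcounter{enumi}{2}
\item $\vdash$ has the local WEML of degree $k$.
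\item In each subdirectly irreducible reduced model $\langle\A,F\rangle$, the
filter $F$ has top width at most $k$.
\end{enumerate}
\end{thm}

\begin{proof}
The theories of $\vdash_\theta$ are the inverse images of the $\vdash$-filters
of $\Fma/\theta$, so the two lattices are isomorphic. By
Theorem~\ref{thm:lattice}, therefore, (i) says that (ii) holds for the
homomorphic images of $\Fma$. These include all algebras of cardinality at most
$\kappa$, so (i) and (ii) are equivalent, by Lemma~\ref{lem:ls}.

Clearly, (i) implies (iii), and (ii) implies (iv). Complete
meet-irreducibility and top width depend only on the interval above a filter.
So, in the protoalgebraic case, the converses follow from
Theorem~\ref{thm:corr}, applied to the quotient maps $\Fma\to\Fma/\theta$ and
$\A\to\A/\Omega^\A F$, respectively.
\end{proof}

\begin{cor}\label{cor:alg}
Let a quasivariety $\K$ algebraize $\vdash$. Then $\vdash$ has the local WEML
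iff every relatively subdirectly irreducible member of\/ $\K$ has a greatest
proper $\K$-congruence.
\end{cor}

\begin{proof}
The interval above a $\K$-congruence $\theta$ of $\A$ is isomorphic to the
$\K$-congruence lattice of $\A/\theta$, so the stated condition is
Theorem~\ref{thm:bridge}(ii), with $k=1$.
\end{proof}

To recover Theorem~\ref{thm:lmr}, suppose that $\vdash$ is protoalgebraic with
an IL. Then, in each filter lattice, $1$ is compact and every $c\in S$ has a
least $c^*\in S$ with $c+c^*=1$ \cite[Thm.~3.7]{Raf13}. The set in
Theorem~\ref{thm:lattice}(iii) can then be replaced by
$\{c_0^*,\dots,c_k^*\}$. This is finite, so the bound on top width extends to
all proper meet-irreducible filters, by Lemmas~\ref{lem:width} and
\ref{lem:exh}. That is the condition characterized in \cite{FM}. Moreover,
$c_0+c_1=1$ implies $c_1^*\leq c_0^{**}$, so for $k=1$ the law says that each
pair $\{c^*,c^{**}\}$ is exhaustive in the lattice of theories. That is the
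WEML.

\section{Two Counterexamples}

We show first that protoalgebraicity cannot be deleted from
Theorem~\ref{thm:lmr}. Consequently, `stable' cannot be deleted from
Theorem~\ref{thm:bridge}(i).

\begin{exmp}\label{ex:fragment}
Let $\vdash$ be the $\wedge,\neg$ fragment of intuitionistic logic. It has an
IL, with $\Psi_n=\{\neg(v_1\wedge\dots\wedge v_n)\}$, and we claim that it has
a WEML. Suppose $\Gamma,\neg\al\vdash\varphi$ and
$\Gamma,\neg\neg\al\vdash\varphi$, so $\Gamma$ entails $\varphi$ classically.
Every formula is a conjunction of variables and negated formulas, so we may
assume that $\varphi$ is one of these. If it is a negated formula, then
$\Gamma\vdash\varphi$, by Glivenko's Theorem.

Suppose that $\varphi$ is a variable and $\Gamma\nvdash\varphi$. Then $\Gamma$
has a two-valued model, in which $\varphi$ takes the value $1$. Change the
value of $\varphi$ to the middle element of the three-element Heyting chain.
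No negated formula changes its value, and $\varphi$ is not a conjunct of any
member of $\Gamma$, so all members of $\Gamma$ still take the value $1$. So
does one of $\neg\al,\neg\neg\al$, while $\varphi$ does not. This contradiction
proves the claim.

Let $\A$ be the $\wedge,\neg$ reduct of the Heyting algebra obtained by adding
a new top element $1$ to the four-element Boolean lattice $\{0,a,b,d\}$, where
$d=a\vee b$. Its $\vdash$-filters are its lattice filters. Thus, $\{1\}$ is
completely meet-irreducible, and it lies below two maximal proper filters,
generated by $a$ and by $b$. If $x,y\leq d$ and $x\nleq y$, then
$\neg(x\wedge\neg y)\neq 1=\neg(y\wedge\neg y)$, so $\langle\A,\{1\}\rangle$ is
reduced. Therefore, Theorem~\ref{thm:lmr}(iii) fails for $\vdash$.
\end{exmp}

Next, conditions (ii) and (iii) of Theorem~\ref{thm:lmr} are not equivalent in
the absence of an IL. We abbreviate `(finitely) subdirectly irreducible' as
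(F)SI. An algebra is FSI when its identity congruence is meet-irreducible.

\begin{exmp}\label{ex:shift}
Let $\mathsf{V}$ be the variety of bounded distributive lattices equipped with
a bound-preserving endomorphism $s$ such that $x\leq s(x)$.

Let $\A\in\mathsf{V}$ be SI. Choose a bounded lattice homomorphism
$h\colon\A\to\mathbf{2}$ separating two elements that are identified by the
least non-identity congruence. Then $a\mapsto\langle h(s^n(a)):n\in\omega\rangle$
is a homomorphism into $\mathbf{2}^\omega$, with $s$ acting as the left shift,
and it is injective, by the choice of $h$. Its values are non-decreasing
sequences. So $\A$ is a chain, and each $a\neq0$ has $s^n(a)=1$ for some $n$.
It follows that the partition into $\{0\}$ and $A\setminus\{0\}$ is the
greatest proper congruence of $\A$.

Now consider the chain $\mathbb{Z}\cup\{-\infty,\infty\}$, with $s(n)=n+1$ for
$n\in\mathbb{Z}$. Each non-identity congruence identifies two consecutive
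integers, and hence all sufficiently large integers. So this member of
$\mathsf{V}$ is FSI. But it has two maximal congruences, obtained by collapsing
$\mathbb{Z}$ onto either bound.

By \cite{MR19}, the second matrix power of any variety is a categorically
equivalent variety that algebraizes a deductive system. The equivalence
preserves congruence lattices and countability. Applied to $\mathsf{V}$, this
gives an algebraizable system with the local WEML (Corollary~\ref{cor:alg}),
whose filter lattices are distributive and have compact tops, but which has a
proper meet-irreducible theory lying below two maximal consistent ones. By
Lemmas~\ref{lem:width} and \ref{lem:exh}, there are then $\Sigma$ and $\Theta$
for which no finite selection of the negations $\Delta$ makes (\ref{eq:lweml})
valid.
\end{exmp}

\section{Modal Monoids}

We now isolate the structure, shared by modal and substructural logics, that
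rules out the behaviour in Example~\ref{ex:shift}.

\begin{defn}
A \emph{modal monoid} is an algebra $\A=\langle A;\cdot,\vee,\neg,\bd,0,1\rangle$
such that $\langle A;\vee\rangle$ is a join semilattice with least element $0$
and greatest element $1$, $\langle A;\cdot,1\rangle$ is a commutative monoid,
$\bd$ is an order-preserving unary operation, and for all $a,b,c\in A$,
\begin{gather*}
a(b\vee c)=ab\vee ac,\qquad ab=0\iff b\leq\neg a,\\
\bd1=1,\qquad \bd a\cdot\bd b\leq\bd(ab),\qquad \bd a\leq a^2.
\end{gather*}
\end{defn}

It follows that $ab\leq a$, that $\bd a\leq a$, and that $\neg$ reverses the
order. A \emph{filter} of $\A$ is an upward closed submonoid, and it is
\emph{open} if it is closed under $\bd$. The join of two filters is the upward
closure of the set of products of their members, and it is open if both are.
The open filters form an algebraic lattice with compact top; for open filters,
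irreducibility and top width refer to this lattice. The open filter generated
by an open filter $F$ and an element $a$ is
\[
F[a]=\{b\in A: u\cdot\bd^na\leq b\text{ for some }u\in F\text{ and }n\in\omega\}.
\]
In particular,
\begin{equation}\label{eq:lil}
F[a]=A\iff\neg\bd^na\in F\text{ for some }n\in\omega.
\end{equation}

\emph{In this section and the next, $\K$ is a class of modal monoids that is
closed under ultraproducts.} The use of the element $q$ below is a semantic
version of a device from \cite{LP}.

\begin{lem}\label{lem:bound}
For $k\in\Np$, the following conditions are equivalent.
\begin{enumerate}
\item In every member of\/ $\K$, each completely meet-irreducible open filter
has top width at most $k$.
\item For every $f\colon\omega\to\omega$, there exists $N\in\omega$ such that
\[
\bigvee_{i\leq k}\ \bigvee_{j\leq N}\bd^{f(j)}\neg\bd^ja_i=1
\]
whenever $\A\in\K$ and $a_0,\dots,a_k\in A$ have pairwise products $0$.
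\end{enumerate}
\end{lem}

\begin{proof}
(i)$\,\Rightarrow\,$(ii): Suppose (ii) fails for $f$. For each $N$, choose a
counterexample, and let $q_N\neq1$ be the displayed join. A non-principal
ultraproduct yields $\A\in\K$, elements $a_0,\dots,a_k$ with pairwise products
$0$, and $q\neq1$ such that $\bd^{f(j)}\neg\bd^ja_i\leq q$ for all $i\leq k$
and all $j\in\omega$. Let $F$ be maximal among the open filters omitting $q$.
It is completely meet-irreducible and contains no $\neg\bd^ja_i$. By
(\ref{eq:lil}), the $k+1$ filters $F[a_i]$ are proper, but any two have join
$A$. This contradicts (i).

(ii)$\,\Rightarrow\,$(i): Suppose a completely meet-irreducible open filter $F$
lies below distinct maximal proper open filters $M_0,\dots,M_k$. Any two of
these have join $A$, so, taking products, we find $a_i\in M_i$ with pairwise
products $0$. Let $q\notin F$ belong to every open filter properly containing
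$F$. By (\ref{eq:lil}), $\neg\bd^ja_i\notin F$. So for each $j$ there are
$u_j\in F$ and $f(j)\in\omega$ with $u_j\cdot\bd^{f(j)}\neg\bd^ja_i\leq q$ for
all $i\leq k$. With $N$ as in (ii), we get $u_0\cdots u_N\leq q$, whence
$q\in F$, a contradiction.
\end{proof}

A \emph{point} of $\A$ is a proper filter $x$ such that $a\vee b\in x$ only if
$a\in x$ or $b\in x$. A filter disjoint from a non-empty up-directed set $D$
extends to a point disjoint from $D$. Indeed, let $x$ be a maximal extension
disjoint from $D$. If $a,b\notin x$, then $ua^n,ub^n\leq d$ for some $u\in x$,
$d\in D$ and $n\in\omega$, so $u(a\vee b)^{2n}\leq d$, and $a\vee b\notin x$.

For a point $x$ and $n\in\omega$, let $T_n(x)$ be the filter
$\{a:\bd^na\in x\}$, and let $B_n(x)$ be the set of points containing $T_n(x)$.
Then $x\in B_0(x)\subseteq B_1(x)\subseteq\cdots$. The members of these sets
are the \emph{descendants} of $x$.

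\begin{lem}\label{lem:points}
In any modal monoid, the following hold.
\begin{enumerate}
\item $\bd^na\in x$ iff $a\in y$ for all $y\in B_n(x)$.
\item $B_{m+n}(x)=\bigcup\{B_n(y):y\in B_m(x)\}$.
\item Let the sets $B_{n_i}(x_i)$, $i\in I$, be pairwise disjoint, where $I$ is
finite, and let $J\subseteq I$. Then some element $a$ satisfies
$\bd^{n_i}a\in x_i$ for all $i\in J$, and $\bd^{n_i}\neg a\in x_i$ for all
$i\in I\setminus J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $a\notin T_n(x)$, extend $T_n(x)$ to a point disjoint from $\{a\}$. The
converse is immediate.

(ii) If $z\in B_{m+n}(x)$, then $\{\bd^nc:c\notin z\}$ is non-empty,
up-directed and disjoint from $T_m(x)$. It is therefore disjoint from some
$y\in B_m(x)$, and then $z\in B_n(y)$. The other inclusion is immediate.

(iii) Let $G=\bigcap_{i\in J}T_{n_i}(x_i)$ and
$H=\bigcap_{i\in I\setminus J}T_{n_i}(x_i)$. A point containing a finite
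intersection of filters contains one of them, so no point contains both $G$ and
$H$. Their join is therefore $A$, i.e., $ab=0$ for some $a\in G$ and $b\in H$.
Then $\neg a\in H$, as required.
\end{proof}

Call points $x,y$ \emph{adjacent} if $y\in B_1(x)$ or $x\in B_1(y)$. The word
\emph{connected} and the distance $d(x,y)$ refer to this undirected graph. By
Lemma~\ref{lem:points}(ii), if $y\in B_n(x)$ with $n\geq1$, then
$d(x,y)\leq n$. We call $\K$ \emph{confluent} if, in each of its members, any
two connected points have a common descendant.

\begin{lem}\label{lem:modulus}
If\/ $\K$ is confluent, then there is a function $g\colon\omega\to\Np$ with the
following property. For points $y,z$ of any $\A\in\K$, with $d(y,z)\leq D$,
\[
\neg\bd^{g(D)}a\in y\quad\text{or}\quad\neg\bd^{g(D)}\neg a\in z,
\quad\text{for each }a\in A.
\]
In particular, $B_{g(D)}(y)\cap B_{g(D)}(z)\neq\emptyset$.
\end{lem}

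\begin{proof}
Suppose that no value of $g(D)$ works. For each $n\in\Np$, choose $\A_n\in\K$,
a walk of length $D$ from a point $y_n$ to a point $z_n$, and $a_n\in A_n$ with
$\neg\bd^na_n\notin y_n$ and $\neg\bd^n\neg a_n\notin z_n$. Treat the points of
the walk as unary predicates. Being a point and being adjacent are then
first-order properties. So a non-principal ultraproduct yields $\A\in\K$,
connected points $y,z$, and $a\in A$ such that $\neg\bd^na\notin y$ and
$\neg\bd^n\neg a\notin z$ for all $n$.

The set $\{b:u\cdot\bd^na\leq b\text{ for some }u\in y,\ n\in\omega\}$ is a
filter, because $\bd^{n+1}a\leq(\bd^na)^2$, and it omits $0$. Hence some point
$y'\supseteq y$ contains every $\bd^na$. Likewise, some point $z'\supseteq z$
contains every $\bd^n\neg a$. Now $y'$ and $z'$ are connected, but a common
descendant would contain $a\cdot\neg a=0$. This contradicts confluence. The
last assertion follows from Lemma~\ref{lem:points}(iii).
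\end{proof}

\section{Reduction to a Single Identity}

For $m,n\in\Np$, let $W(m,n)$ be the identity
\[
\bd^m\neg\bd^nv\;\vee\;\bd^m\neg\bd^n\neg v\;\approx\;1.
\]
In a modal monoid satisfying $W(m,n)$,
\begin{equation}\label{eq:conf}
y,z\in B_m(x)\ \Longrightarrow\ B_n(y)\cap B_n(z)\neq\emptyset.
\end{equation}
Otherwise, Lemma~\ref{lem:points}(iii) gives an element $a$ with $\bd^na\in y$
and $\bd^n\neg a\in z$, so $x$ omits both $\bd^m\neg\bd^na$ and
$\bd^m\neg\bd^n\neg a$, although their join is $1$.

\begin{thm}\label{thm:uniform}
For a class $\K$ of modal monoids, closed under ultraproducts, the following
conditions are equivalent.
\begin{enumerate}
\item In every member of\/ $\K$, each completely meet-irreducible open filter
has top width $1$.
\item In every member of\/ $\K$, each proper meet-irreducible open filter has
top width $1$.
\item For some $n\in\Np$, we have $F=F[\neg\bd^na]\cap F[\neg\bd^n\neg a]$ for
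all $\A\in\K$, all $a\in A$ and all open filters $F$ of $\A$.
\item For some $n\in\Np$, $\K$ satisfies $W(m,n)$ for all $m\in\Np$.
\item For some $n\in\Np$, $\K$ satisfies $W(n+1,n)$.
\item $\K$ is confluent, and the distances between connected points in members
of\/ $\K$ have a common finite bound.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\,\Rightarrow\,$(vi): Apply Lemma~\ref{lem:bound}, with $k=1$ and
$a_1=\neg a_0$, to the constant function with value $m$. The joinands increase
with $j$, so $\K$ satisfies $W(m,N)$ for some $N$, depending on $m$. By
(\ref{eq:conf}), any two descendants of a point have a common descendant. The
relation of having a common descendant is therefore transitive. It includes
adjacency, so $\K$ is confluent. Let $g$ be as in Lemma~\ref{lem:modulus}.

Suppose that the distances are unbounded, so that members of $\K$ contain
arbitrarily long geodesics (shortest paths). Call a point $x$ \emph{$r$-good}
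if
\[
d(x,w)\geq 3^r/2\quad\text{for some }w\in B_{g(3^{r+1})}(x).
\]
We claim that, for each $t\in\omega$, some point of a member of $\K$ is
$r$-good for all $r\leq t$.

Consider a geodesic of length $3^{r+1}$, with $u$ in its first third and $u'$
in its last third. Then $3^r\leq d(u,u')\leq3^{r+1}$. By
Lemma~\ref{lem:modulus}, some $w$ lies in both $B_{g(3^{r+1})}(u)$ and
$B_{g(3^{r+1})}(u')$. By the triangle inequality, $u$ or $u'$ is $r$-good. As
$u$ and $u'$ were arbitrary, one of the two outer thirds consists entirely of
$r$-good points, and that third is a geodesic of length $3^r$. Starting from a
geodesic of length $3^{t+1}$, and taking $r=t,t-1,\dots,0$ in turn, we obtain
the claim.

Define $r_j$ and $h_j=g(3^{r_j+1})$ recursively for $j\in\omega$, choosing
$r_j$ so large that
\[
3^{r_j}/2>h_i+2j+1\quad\text{for all }i<j.
\]
Let $f(j)=\max\{h_{2j},h_{2j+1}\}$, and let $N$ be supplied for $f$ by
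Lemma~\ref{lem:bound}. By the claim, some $\A\in\K$ has a point $x$ that is
$r_j$-good for all $j\leq2N+1$. Choose witnesses $w_j\in B_{h_j}(x)$. For
$i<j$,
\[
d(w_i,w_j)\geq d(x,w_j)-d(x,w_i)\geq3^{r_j}/2-h_i>(i+1)+(j+1).
\]
Each member of $B_j(w_j)$ is within distance $j+1$ of $w_j$, so the sets
$B_j(w_j)$ are pairwise disjoint. By Lemma~\ref{lem:points}(iii), some $a\in A$
has $\bd^ja\in w_j$ for even $j$, and $\bd^j\neg a\in w_j$ for odd $j$. For
$j\leq N$, therefore,
\[
\neg\bd^ja\notin w_{2j}\quad\text{and}\quad\neg\bd^j\neg a\notin w_{2j+1}.
\]
Both points lie in $B_{f(j)}(x)$, so $x$ omits $\bd^{f(j)}\neg\bd^ja$ and
$\bd^{f(j)}\neg\bd^j\neg a$ for all $j\leq N$. But the join of these elements
is $1$, by the choice of $N$, contradicting the fact that $x$ is a point.

(vi)$\,\Rightarrow\,$(iv): Let $D$ be the bound, and let $n=g(D)$, as in
Lemma~\ref{lem:modulus}. If $W(m,n)$ fails at an element $a$, then some point
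$x$ omits both joinands. By Lemma~\ref{lem:points}(i), there are
$y,z\in B_m(x)$ with $\neg\bd^na\notin y$ and $\neg\bd^n\neg a\notin z$. As $y$
and $z$ are connected, $d(y,z)\leq D$, contrary to the choice of $n$.

(iv)$\,\Rightarrow\,$(iii): If $b$ lies in the intersection, then there are
$u\in F$ and $m\in\Np$ such that $b$ is above both $u\cdot\bd^m\neg\bd^na$ and
$u\cdot\bd^m\neg\bd^n\neg a$. By $W(m,n)$, we have $u\leq b$, so $b\in F$.

(iii)$\,\Rightarrow\,$(ii): Suppose a meet-irreducible open filter $F$ lies
below distinct maximal proper open filters $M$ and $M'$. Then $\neg a\in M'$
for some $a\in M$. By (iii), $F$ contains $\neg\bd^na$ or $\neg\bd^n\neg a$, so
$M$ or $M'$ is improper, by (\ref{eq:lil}), a contradiction.

The implications (ii)$\,\Rightarrow\,$(i) and (iv)$\,\Rightarrow\,$(v) are
trivial.

(v)$\,\Rightarrow\,$(vi): We use a tiling argument of Church--Rosser type,
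keeping track of lengths. In a member of $\K$, write $xRy$ for $y\in B_1(x)$,
let $Q$ be the converse of $R$, and compose relations from left to right. Both
relations are reflexive. By (\ref{eq:conf}) and Lemma~\ref{lem:points}(ii),
\begin{equation}\label{eq:swap}
Q^aR^b\subseteq R^nQ^n\quad\text{for all }a,b\leq n+1.
\end{equation}
It follows that
\begin{equation}\label{eq:swap2}
Q^{i(n+1)}R^{j(n+1)}\subseteq R^{jn}Q^{in}\quad\text{for all }i,j\in\Np.
\end{equation}
Indeed, split the left side into blocks of exponent $n+1$, and use
(\ref{eq:swap}) to move each $Q$-block past each $R$-block. Every block is
swapped at least once, and has exponent $n$ from then on.

Choose $t\in\Np$ with $(n+1)^t\geq3n^t$. Split $Q^{t(n+1)^t}R^{t(n+1)^t}$ into
$2t$ blocks of exponent $(n+1)^t$, and again move each $Q$-block past each
$R$-block, this time using (\ref{eq:swap2}). Every block is swapped exactly $t$
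times. After $s$ swaps its exponent is $n^s(n+1)^{t-s}$, which is a positive
multiple of $n+1$ while $s<t$, so all the swaps are legitimate. The result is
$R^pQ^p$, where $p=tn^t$. Since $t(n+1)^t\geq3p$, we obtain
\[
Q^aR^b\subseteq R^pQ^p\quad\text{for all }a,b\in\{0,1,\dots,3p\}.
\]
Consequently, the relation $E=R^{2p}Q^{2p}$ is transitive:
\[
EE=R^{2p}(Q^{2p}R^{2p})Q^{2p}\subseteq R^{3p}Q^{3p}
\subseteq(R^pQ^p)(R^pQ^p)\subseteq R^p(R^pQ^p)Q^p=E.
\]
As $E$ contains $R\cup Q$, it relates any two connected points. These points
therefore have a common descendant, and their distance is at most $4p$, where
$p$ depends only on $n$.
\end{proof}

\section{Normal Modal Logics}

Let $\mathbf{L}$ be a normal modal logic with finitely many unary modalities,
and let $\Box$ be the conjunction of its boxes. We put
\[
\bx{n}v=v\wedge\Box v\wedge\dots\wedge\Box^nv\quad\text{and}\quad
\di{n}v=\neg\bx{n}\neg v.
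\]
The global consequence relation $\vdash_\mathbf{L}$ is algebraized by the
variety of $\mathbf{L}$-algebras. Each of these becomes a modal monoid when we
set $ab=a\wedge b$ and $\bd a=a\wedge\Box a$. Then $\bd^n=\bx{n}$, and the
lattice of open filters is isomorphic to the congruence lattice.

\begin{thm}\label{thm:modal}
The following conditions on $\mathbf{L}$ are equivalent.
\begin{enumerate}
\item $\vdash_\mathbf{L}$ has the local WEML.
\item Every SI\/ $\mathbf{L}$-algebra has a greatest proper congruence.
\item Every nontrivial FSI\/ $\mathbf{L}$-algebra has a greatest proper
congruence.
\item For some $n\in\Np$, we have $\Gamma\vdash_\mathbf{L}\varphi$ whenever
$\Gamma,\neg\bx{n}\al\vdash_\mathbf{L}\varphi$ and
$\Gamma,\neg\bx{n}\neg\al\vdash_\mathbf{L}\varphi$.
\item $\di{n+1}\bx{n}v\to\bx{n+1}\di{n}v\in\mathbf{L}$ for some $n\in\Np$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{cor:alg} equates (i) with (ii). The identity $W(m,n)$ expresses
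the validity of $\di{m}\bx{n}v\to\bx{m}\di{n}v$, so (ii), (iii) and (v) are
equivalent, by Theorem~\ref{thm:uniform}. They imply (iv), by
Theorem~\ref{thm:uniform}(iii), applied to a free $\mathbf{L}$-algebra.
Finally, (iv) implies (v), because the formula in (v) is a global consequence
of $\neg\bx{n}v$, and also of $\neg\bx{n}\neg v$.
\end{proof}

For one modality, $\vdash_\mathbf{L}$ has an IL iff
$\bx{n}v\to\di{n}\bx{n+1}v\in\mathbf{L}$ for some $n\in\omega$
\cite[Thm.~9.1]{LMR22}. The characterization of the WEML in
\cite[Thm.~9.2]{LMR22} adds an infinite scheme to this formula. By
Theorem~\ref{thm:modal}, a single axiom can replace the scheme. The theorem
also covers logics with no IL.

\begin{exmp}
Let $\mathbf{L}$ be the logic of the frame on $\omega$ in which $i$ sees just
$i+1$ and $0$. Every world sees $0$, so Theorem~\ref{thm:modal}(v) holds with
$n=1$. If $v$ is false only at the world $n$, then $\bx{n}v$ is true at $n+1$,
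while $\bx{n+1}v$ is true nowhere. So $\vdash_\mathbf{L}$ has no IL.
\end{exmp}

The following known result illustrates the strength of
Theorem~\ref{thm:uniform}.

\begin{cor}
\textup{(Kowalski and Kracht \cite{KK06})}
A semisimple variety of modal algebras of finite type is a discriminator
variety.
\end{cor}

\begin{proof}
The SI members are simple, so they have greatest proper congruences. By
Theorem~\ref{thm:uniform}(iii), there exists $n$ such that each simple member
satisfies `$\bd^na=0$ or $\bd^n\neg a=0$, for all $a$'. An ultraproduct of
simple members inherits this sentence, so it has just one maximal congruence.
Being a subdirect product of simple algebras, it is simple. Thus, in every such
ultraproduct, each $a\neq1$ has $\bd^ma=0$ for some $m$. By compactness, one
value of $m$ serves for all simple members. Then $\bd^m(x\leftrightarrow y)$ is
the characteristic function of equality in these algebras, and it yields a
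discriminator term.
\end{proof}

The last two examples of this section show that Theorem~\ref{thm:modal} is
sharp in two respects.

\begin{exmp}
The exponent $n+1$ cannot be lowered. Consider the frame on $\omega$ in which
$i$ sees only $i+1$. It validates $\di{n}\bx{n}v\to\bx{n}\di{n}v$ for
\emph{every} $n$, since the antecedent at $i$ makes $v$ true at $i+n$. The
frame is rooted, so its complex algebra is SI. But if both $a\subseteq\omega$
and its complement contain arbitrarily long intervals, then each generates a
proper open filter. So there is no greatest proper congruence.
\end{exmp}

\begin{exmp}
In degree $2$, there need be no uniform exponent. For $t\in\Np$, let $X_t$ be
the frame on $\{0,\dots,2t\}$ in which $0$ and $2t$ see nothing, and every
other $i$ sees $i-1$, $i+1$ and $t$. Let $\K$ be the variety generated by the
complex algebras of these frames. The \emph{$j$-ball} of a world is the set of
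worlds reachable from it in at most $j$ steps.

We verify Lemma~\ref{lem:bound}(ii) for $k=2$, with $N=f(1)+1$. Pairwise
disjoint triples are just the values of
$\langle v_0,\,v_1\wedge\neg v_0,\,v_2\wedge\neg v_1\wedge\neg v_0\rangle$, so
the condition is an identity, and it suffices to check it in each $X_t$.
Suppose it fails at a world $x$. Then, for each $j\leq N$, three worlds with
pairwise disjoint $j$-balls are reachable from $x$ within $f(j)$ steps. The
$1$-ball of every world other than $0$ and $2t$ contains $t$. So $x$ reaches
both $0$ and $2t$ within $f(1)$ steps, whence $t\leq f(1)$. But then every
$N$-ball contains $0$ or $2t$, and no three are pairwise disjoint, a
contradiction.

Thus, each SI member of $\K$ has at most two maximal congruences. Nevertheless,
for $n<t$, the three disjoint sets $\{0\}$, $\{2t\}$ and $\{1,\dots,2t-1\}$ all
satisfy $\bx{n}a\neq\emptyset$ in the SI complex algebra of $X_t$. So the
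analogue of Theorem~\ref{thm:uniform}(iii) for three pairwise disjoint elements
fails for every $n$.
\end{exmp}

\section{Substructural Logics}

A \emph{commutative residuated lattice} is a lattice with a commutative monoid
structure $\cdot,e$ and an operation $\to$ such that $ab\leq c$ iff
$b\leq a\to c$. We consider algebras of this kind with a distinguished least
element $\bot$, any further constants, and finitely many (possibly no)
order-preserving unary operations $\Box_1,\dots,\Box_r$ satisfying
\[
e\leq\Box_ie\quad\text{and}\quad\Box_ia\cdot\Box_ib\leq\Box_i(ab).
\]
Varieties of such algebras algebraize, for example, the axiomatic extensions of
bounded $\mathbf{FL_e}$, of linear logic with exponentials, and of
intuitionistic logic with normal boxes.

For such an algebra $\A$, the set $\{a\in A:a\leq e\}$ is the universe of a
modal monoid $\A^-$, with bounds $\bot,e$, the inherited $\cdot$ and $\vee$,
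and
\[
\neg a=(a\to\bot)\wedge e,\qquad
\bd a=(a\wedge\Box_1a\wedge\dots\wedge\Box_ra)^2.
\]

\begin{thm}\label{thm:sub}
Let $\mathsf{V}$ be a variety of these algebras, algebraizing $\vdash$. The
following conditions are equivalent.
\begin{enumerate}
\item $\vdash$ has the local WEML.
\item Every SI member of\/ $\mathsf{V}$ has a greatest proper congruence.
\item Every nontrivial FSI member of\/ $\mathsf{V}$ has a greatest proper
congruence.
\item For some $n\in\Np$, the identity $W(n+1,n)$ holds in $\A^-$ for all
$\A\in\mathsf{V}$.
\end{enumerate}
\end{thm}

\begin{proof}
The congruences $\theta$ of the residuated lattice reduct of $\A$ correspond
isomorphically to the filters $F$ of $\A^-$, where
$F=\{a\leq e:a\equiv_\theta e\}$, and $a\equiv_\theta b$ iff $ua\leq b$ and
$ub\leq a$ for some $u\in F$ \cite[Sec.~3.6]{GJKO07}. If $\theta$ respects each
$\Box_i$, then $F$ is open, because $\bd e=e$. Conversely, if $F$ is open, then
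$\theta$ respects each $\Box_i$, because $ua\leq b$ implies
$\bd u\cdot\Box_ia\leq\Box_i(ua)\leq\Box_ib$. So the congruence lattice of $\A$
is isomorphic to the lattice of open filters of $\A^-$. As $\A\mapsto\A^-$
commutes with ultraproducts, the result follows from Corollary~\ref{cor:alg}
and Theorem~\ref{thm:uniform}.
\end{proof}

When there are no modalities, $\bd^na=a^{2^n}$. In $\A^-$, moreover,
$c\vee d=e$ implies $c^m\vee d^m\geq(c\vee d)^{2m}=e$. Condition (iv) then says
that, for some $n$, the algebras $\A^-$ satisfy
\[
\neg(v^n)\vee\neg((\neg v)^n)\approx e.
\]
{\L}ukasiewicz logic satisfies this with $n=2$. For integral algebras without
modalities, these identities and their connection with unique maximal filters
were studied by Cignoli and Torrens \cite{CT12} and by Torrens \cite{Tor16}, and
no novelty is claimed for that case. Our proof uses commutativity in describing
the join of two filters, and it leaves open whether Theorem~\ref{thm:sub} has
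an analogue for non-commutative residuated lattices.

\begin{thebibliography}{99}

\bibitem{BP86}
W.J.\ Blok, D.\ Pigozzi, \emph{Protoalgebraic logics}, Studia Logica
\textbf{45} (1986), 337--369.

\bibitem{BP89}
W.J.\ Blok, D.\ Pigozzi, `Algebraizable Logics', Mem.\ Amer.\ Math.\ Soc.\ 396,
Providence, 1989.

\bibitem{CT12}
R.\ Cignoli, A.\ Torrens, \emph{Varieties of commutative integral bounded
residuated lattices admitting a Boolean retraction term}, Studia Logica
\textbf{100} (2012), 1107--1136.

\bibitem{Cor72}
W.H.\ Cornish, \emph{Normal lattices}, J.\ Austral.\ Math.\ Soc.\ \textbf{14}
(1972), 200--215.

\bibitem{Cze01}
J.\ Czelakowski, `Protoalgebraic Logics', Kluwer, Dordrecht, 2001.

\bibitem{Fon16}
J.M.\ Font, `Abstract Algebraic Logic: An Introductory Textbook', College
Publications, London, 2016.

\bibitem{FM}
D.\ Fornasiere, T.\ Moraschini, \emph{Intuitionistic Sahlqvist theory for
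deductive systems}, arXiv:2208.00691.

\bibitem{Gab81}
D.M.\ Gabbay, `Semantical Investigations in Heyting's Intuitionistic Logic',
Reidel, Dordrecht, 1981.

\bibitem{GJKO07}
N.\ Galatos, P.\ Jipsen, T.\ Kowalski, H.\ Ono, `Residuated Lattices: An
Algebraic Glimpse at Substructural Logics', Elsevier, Amsterdam, 2007.

\bibitem{Hor24}
I.\ Hortelano Mart\'{\i}n, `Inconsistency Lemmas and the Inconsistency by Cases
Property', MSc thesis, Universitat de Barcelona, 2024.

\bibitem{KK06}
T.\ Kowalski, M.\ Kracht, \emph{Semisimple varieties of modal algebras}, Studia
Logica \textbf{83} (2006), 351--363.

\bibitem{LMR22}
T.\ L\'avi\v{c}ka, T.\ Moraschini, J.G.\ Raftery, \emph{The algebraic
significance of weak excluded middle laws}, Math.\ Logic Quarterly \textbf{68}
(2022), 79--94. (Theorem numbers refer to the arXiv version of August 2021.)

\bibitem{LP}
T.\ L\'avi\v{c}ka, A.\ P\v{r}enosil, \emph{Semisimplicity, Glivenko theorems,
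and the excluded middle}, arXiv:2101.03528.

\bibitem{MR19}
T.\ Moraschini, J.G.\ Raftery, \emph{On prevarieties of logic}, Algebra
Universalis \textbf{80} (2019); arXiv:1902.04160.

\bibitem{Raf13}
J.G.\ Raftery, \emph{Inconsistency lemmas in algebraic logic}, Math.\ Logic
Quarterly \textbf{59} (2013), 393--406.

\bibitem{Tor16}
A.\ Torrens, \emph{Semisimples in varieties of commutative integral bounded
residuated lattices}, Studia Logica \textbf{104} (2016), 849--867.

\end{thebibliography}
\end{document}
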